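\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Zp}{\mathbb Z_{(p)}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Wbar}{\overline W}
\newcommand{\Kan}{\mathbb G}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\g}{\mathfrak g}

\begin{document}

\title[Minimal simplicial groups]{Homotopy types of minimal simplicial groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A loop space can be modeled by a simplicial group or by a minimal Kan complex, but not always by an object which is both. The conjecture that such objects have trivial $k$-invariants is known to fail at the prime 2. In this paper, we settle it at every prime $p$: it holds for minimal simplicial groups with fewer than $p$ nonzero homotopy groups, and there are counterexamples with exactly $p$ of them. We also determine which simply connected rational spaces, and which simply connected finite-dimensional complexes, are classifying spaces of minimal simplicial groups.
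\end{abstract}

\maketitle

\section{Introduction}

There are two standard ways to simplify an algebraic structure in homotopy theory. One is to rigidify it, so that laws which held up to coherent homotopy become equations. For loop spaces this was done by Kan, who showed that each of them is equivalent to a simplicial group \cite{kan}, and Badzioch proved the corresponding statement for every algebraic theory \cite{bad}. The other is to pass to a minimal Kan complex, so that simplices which were homotopic become equal. The first process tends to make the underlying simplicial set very large, and the second tends to destroy the equations.

A \emph{minimal simplicial group} is an object for which both simplifications have been made at once. Such groups go back to Moore \cite{moore}, and they are the simplicial groups whose Moore complex has zero differential. In the language of higher categories, they are the higher groups which are both strict and skeletal. Adams showed that the minimal complex of a loop space need not carry an associative product \cite{adams}, so it is a real problem to decide which homotopy types occur.

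The obvious examples are products of Eilenberg--Mac Lane spaces, and a conjecture usually attributed to Moore says that, as spaces, there are no others. In other words, the $k$-invariants of a minimal simplicial group should vanish. Milgram, in unpublished work, and Wu \cite{wu1}, \cite{wu2} found two-stage Postnikov systems which are counterexamples. However, a minimal simplicial group with two homotopy groups has nilpotency class at most two, and its $k$-invariant disappears when 2 is inverted. To our knowledge, it has not been known whether the conjecture holds at any odd prime.

In this paper, we show that it fails at every prime, and we find the exact point at which it begins to fail. If a connected minimal simplicial group has fewer than $p$ nonzero homotopy groups, then its $p$-localization is a product of Eilenberg--Mac Lane spaces (Theorem \ref{positive}). On the other hand, there are minimal simplicial groups of arbitrarily high connectivity which have exactly $p$ nonzero homotopy groups, each of order $p$, and which are not such products. There is also a single minimal simplicial group, with torsion-free homotopy groups, which is a counterexample at all primes simultaneously (Theorem \ref{main} and Corollary \ref{examples}).

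The examples are obtained from graded commutative rings. For such a ring $A$, the twisting cochains on the standard simplices form a minimal model for the classifying space of the group $1+\prod_{k>0} K(A_k,k)$, whose multiplication is the cup product. This classifying space is again a loop space, but the usual ways of making it into a simplicial group do not preserve minimality. Instead, we regard a twisting cochain on $\Delta[n]$ as a homotopy coherent endofunctor of the $A$-linear category generated by the ordered set $[n]$. Although these functors preserve composition only up to homotopy, they can themselves be composed in a strictly associative way, and so the minimal model is already a group.

We then solve the realization problem for two classes of spaces. A simply connected rational space is the classifying space of a minimal simplicial group if and only if it is coformal (Theorem \ref{rational}). A simply connected finite-dimensional complex is such a classifying space if and only if it is rational and coformal (Theorem \ref{finitedim}). Furthermore, even if multiplications are ignored, no iterated loop space of a noncontractible simply connected finite complex is equivalent to a minimal simplicial group, and the only connected finite complexes which are equivalent to minimal simplicial groups are the tori (Corollary \ref{finite}).

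\subsection{Work still to be done}
Our examples become products of Eilenberg--Mac Lane spaces after they are looped once. We do not know whether an odd-primary $k$-invariant of a minimal simplicial group can survive looping, and in particular whether one can occur in the stable range. We also do not have an integral analogue of coformality which would describe the classifying spaces of all minimal simplicial groups.

\subsection{Related work}
The closest earlier work is that of Adams \cite{adams} and Wu \cite{wu1}, \cite{wu2}. Baez and Lauda discuss the conflict between being strict and being skeletal for 2-groups \cite{bl}, and Baues and Mikhailov classify the homotopy types of reduced simplicial groups of class two, without a minimality condition \cite{bm}.

The ingredients of our examples are known. The composition formula for cochains comes from the operad structure of Gerstenhaber and Voronov \cite{gv}, or equivalently from Baues' multiplication on the bar construction \cite{baues}; Kadeishvili studies twisting elements in this setting \cite{kad}. The multiplicative group of cohomology was investigated by Segal \cite{segal}, and the twisting cochains that we use are the defining systems for Kraines' symmetric Massey products \cite{kraines}. What we add is that these structures assemble into a minimal simplicial group. Our treatment of finite-dimensional complexes uses Carlsson's construction \cite{carlsson}, which also plays a role in \cite{wu1}, together with Miller's theorem \cite{miller} and an argument of McGibbon and Neisendorfer \cite{mn}.

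\subsection{Outline of the paper}
Section 2 collects the results from the literature that we need. In Section 3 we prove the conjecture for groups with few homotopy groups, and in Section 4 we construct the counterexamples. Sections 5 and 6 treat rational spaces and finite-dimensional complexes, respectively. Section 7 contains the verification, postponed from Section 4, that twisting cochains form a group.

\section{Background}

We do not distinguish between a simplicial set and its geometric realization, and we call two spaces \emph{equivalent} if they are weakly homotopy equivalent. A general reference for the simplicial notions below is \cite{may}.

A Kan complex is \emph{minimal} if any two simplices which are homotopic relative to their boundary are equal. Every simplicial group $G$ is a Kan complex. Its \emph{Moore complex} consists of the groups
\[ N_nG=\bigcap_{i=1}^n \ker(d_i \colon G_n \rightarrow G_{n-1}), \]
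with differential $d_0$. The functor $N$ is exact, and the homology of $NG$ is $\pi_*G$. We write $\Wbar G$ or $BG$ for the classifying space of $G$.

\begin{prop} \cite{moore}, \cite[\S 17]{may} \label{criterion}
A simplicial group is minimal as a Kan complex if and only if the differential of its Moore complex is trivial.
\end{prop}

Thus, when $G$ is minimal, $\pi_nG=N_nG$ is the subgroup of $G_n$ consisting of the simplices all of whose faces are trivial. If $G$ is also connected, then $G_0$ is the trivial group. Since the components of a simplicial group are isomorphic to one another, we consider only connected ones.

A \emph{generalized Eilenberg--Mac Lane space} is a space equivalent to a product of spaces $K(\pi_n,n)$ with each $\pi_n$ abelian. Every simplicial abelian group is one \cite[\S 24]{may}. We write $K(\pi,n)$ also for the simplicial abelian group whose Moore complex is $\pi$ concentrated in degree $n$. It is minimal, and its $m$-simplices are the normalized $n$-cocycles on $\Delta[m]$ with values in $\pi$.

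We need the following correspondence, due to Malcev when $R=\Q$ and to Lazard in general.

\begin{theorem} \cite{lazard}, \cite[Ch.\ 10]{khukhro} \label{lazard}
Let $R \subseteq \Q$ be a subring in which $c!$ is invertible. The Baker--Campbell--Hausdorff formula defines an isomorphism from the category of nilpotent Lie $R$-algebras of class at most $c$ to the category of those nilpotent groups of class at most $c$ on which $x \mapsto x^q$ is bijective for every prime $q$ invertible in $R$. This isomorphism preserves underlying pointed sets.
\end{theorem}

Next we recall Quillen's model for rational homotopy theory. Let $K$ be a simplicial set with a single simplex in each of the dimensions 0 and 1, and let $\Kan K$ be its Kan loop group, which is free in each degree. Let $\widehat{\Kan K}$ be the degreewise Malcev completion of $\Kan K$, that is, the inverse limit of the rationalizations of its lower central series quotients. The logarithm identifies $\widehat{\Kan K}$ with a simplicial Lie algebra. The Moore complex of any simplicial Lie algebra is a differential graded Lie algebra, in which the bracket of $x \in N_a$ and $y \in N_b$ is the sum over $(a,b)$-shuffles
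\begin{equation} \label{shuffle}
\sum_{(\mu,\nu)} \operatorname{sgn}(\mu,\nu)\,[s_\nu x, s_\mu y].
\end{equation}
Define $\lambda K=N(\log \widehat{\Kan K})$.

\begin{theorem} \cite[Theorem I and Part I, \S 3]{quillen} \label{quillen}
The functor $\lambda$ induces an equivalence from the rational homotopy category of simply connected spaces to the homotopy category of differential graded Lie algebras over $\Q$ concentrated in positive degrees. Furthermore, the map $\pi_*(\Kan K) \otimes \Q \rightarrow \pi_*(\widehat{\Kan K})$ is an isomorphism.
\end{theorem}

\begin{definition} \cite{nm}
A simply connected space $X$ is \emph{coformal} if $\lambda X$ is connected by quasi-isomorphisms to a differential graded Lie algebra with zero differential.
\end{definition}

As usual, a simply connected space is \emph{rational} if its homotopy groups are vector spaces over $\Q$. The last result that we need is the Sullivan conjecture.

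\begin{theorem} \cite[Theorem A]{miller} \label{miller}
If $X$ is a finite-dimensional CW complex and $p$ is a prime, then the space of pointed maps $\Map_*(B\Z/p,X)$ is weakly contractible.
\end{theorem}

\section{Minimal simplicial groups with few homotopy groups}

In this section, we prove that the conjecture holds at $p$ when there are fewer than $p$ homotopy groups. The reason is that the connective covers of a minimal simplicial group form a central series.

For a simplicial group $G$ and $k \geq 1$, let $F^kG$ be the normal simplicial subgroup whose $n$-simplices are the $g \in G_n$ such that $\alpha^*g=1$ for every $\alpha \colon [j] \rightarrow [n]$ with $j<k$. Notice that $(F^kG)_n=1$ for $n<k$. The following lemma is essentially known (compare \cite{wu2}), but we include a proof.

\begin{lemma} \label{central}
Let $G$ be a connected minimal simplicial group. Then $F^1G=G$, and for each $k \geq 1$ we have
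\[ [G,F^kG] \subseteq F^{k+1}G \qquad \text{and} \qquad F^kG/F^{k+1}G \cong K(\pi_kG,k). \]
Moreover, $F^kG$ is minimal and is the $(k-1)$-connected cover of $G$.
\end{lemma}

\begin{proof}
Since $G_0=1$, we have $F^1G=G$. We first show that $\pi_kG$ is central in $G_k$. Let $x \in \pi_kG$ and $h \in G_k$, regarded as maps $\Delta[k] \rightarrow G$. Contracting $\Delta[k]$ to its initial vertex gives a homotopy $H \colon \Delta[k] \times \Delta[1] \rightarrow G$ from the constant map $1$ to $h$. Then $HxH^{-1}$ is a homotopy from $x$ to $hxh^{-1}$ which is equal to $1$ on $\partial\Delta[k] \times \Delta[1]$. By minimality, $x=hxh^{-1}$.

Now let $g \in (F^kG)_n$ and $h \in G_n$. For any $\alpha \colon [k] \rightarrow [n]$, all faces of $\alpha^*g$ are trivial, so $\alpha^*g$ lies in $\pi_kG$ and $\alpha^*[h,g]=1$. Hence $[h,g]$ lies in $F^{k+1}G$.

Finally, since all faces of an element of $N_nG$ are trivial, $N_n(F^kG)$ is equal to $N_nG$ for $n \geq k$, and it is trivial for $n<k$. This gives the last statement. It also shows, by exactness of $N$, that the Moore complex of the simplicial abelian group $F^kG/F^{k+1}G$ is $\pi_kG$ concentrated in degree $k$.
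\end{proof}

\begin{theorem} \label{positive}
Let $p$ be a prime, and let $G$ be a connected minimal simplicial group such that $\pi_kG \otimes \Zp$ is nonzero for fewer than $p$ values of $k$. Then the $p$-localization of $G$ is a generalized Eilenberg--Mac Lane space.
\end{theorem}

\begin{proof}
By Lemma \ref{central}, each $G_n$ is nilpotent. Let $G'$ be the simplicial group obtained by localizing each $G_n$ at $p$. Localization of nilpotent groups is exact and preserves central extensions \cite[Ch.\ I]{hmr}. Therefore, the localizations of the groups $F^kG$ form a central series for $G'$, finite in each degree, with quotients $K(\pi_kG \otimes \Zp,k)$. By exactness of $N$, we get $N_kG' \cong \pi_kG \otimes \Zp$, and this group lies in the $k$th term of the series. That term is trivial in degree $k-1$, so the differential of $NG'$ vanishes. Thus $G \rightarrow G'$ localizes homotopy groups, and since both spaces are simple it is a $p$-localization.

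At most $p-1$ of the quotients in the central series are nonzero, so each $G'_n$ has class at most $p-1$. By Theorem \ref{lazard}, with $R=\Zp$ and $c=p-1$, the simplicial set $G'$ underlies a simplicial Lie algebra. In particular, it underlies a simplicial abelian group.
\end{proof}

\section{Simplicial groups of twisting cochains}

We now show that the bound in Theorem \ref{positive} cannot be improved for any prime. Throughout this section, $A=\bigoplus_{k \geq 0}A_k$ is a commutative graded ring with $A_k=0$ for $k$ odd.

Let $S$ be a simplicial set. Given a $k$-simplex $\sigma$ and a nonempty subset $J$ of $[k]=\{0, \ldots, k\}$, denote by $\sigma_J$ the face of $\sigma$ spanned by $J$. We write $[a,b]$ for the subset $\{a, a+1, \ldots, b\}$. Let $C^k(S;M)$ be the group of normalized $k$-cochains with values in $M$. For a $k$-cochain $u$ and an $l$-cochain $v$ with values in $A$, we use the conventions
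\[ (\delta u)(\sigma)=\sum_{j=0}^{k+1}(-1)^j u(d_j\sigma), \qquad (uv)(\sigma)=u(\sigma_{[0,k]})\,v(\sigma_{[k,k+l]}), \]
so that $\delta(uv)=(\delta u)v+(-1)^k u\,\delta v$.

\begin{definition}
A \emph{twisting cochain} on $S$ is a sequence $\tau=(\tau_3,\tau_5,\ldots)$, where $\tau_k \in C^k(S;A_{k-1})$, such that $\delta\tau+\tau\tau=0$. In other words,
\[ \delta\tau_k=-\sum_{a+b=k+1}\tau_a\tau_b \]
for each odd $k \geq 3$. We denote by $T(A)$ the simplicial set whose $n$-simplices are the twisting cochains on $\Delta[n]$.
\end{definition}

To describe the group structure, we associate to $\tau$ a function $f$ on the simplices of $S$ of positive dimension. It takes the value 1 on every 1-simplex, agrees with $\tau_k$ in each odd dimension $k \geq 3$, and is zero in even dimensions.

For $k \geq 1$, a \emph{subdivision} of $[k]$ is a subset $J=\{0=j_0<j_1< \cdots <j_l=k\}$. Given a subdivision $J$ and a $k$-simplex $\sigma$, let
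\[ f(\sigma;J)=\prod_{r=1}^l f(\sigma_{[j_{r-1},j_r]}). \]
The \emph{composite} of two such functions is defined by
\begin{equation} \label{composite}
(g \circ f)(\sigma)=\sum_J g(\sigma_J)\,f(\sigma;J),
\end{equation}
where $J$ ranges over all subdivisions of $[k]$. This is the usual formula for a composite of $A_\infty$-functors. In dimension 3 it is the sum of $g$ and $f$, and on a 5-simplex it is their sum plus the cup-1 product
\[ g(0345)f(0123)+g(0145)f(1234)+g(0125)f(2345). \]

The proof of the following result is a calculation which is independent of the rest of the paper, and we postpone it to Section \ref{groupproof}.

\begin{prop} \label{group}
The twisting cochains on $S$ form a group under composition, naturally in $S$, with identity element $\tau=0$. In particular, $T(A)$ is a simplicial group.
\end{prop}

\begin{prop} \label{minimal}
The simplicial group $T(A)$ is minimal and simply connected, and there are natural isomorphisms $\pi_nT(A) \cong A_{n-1}$ for $n \geq 2$.
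\end{prop}

\begin{proof}
A normalized cochain on $\Delta[n]$ of degree greater than $n$ is zero, so $T(A)_n$ is trivial for $n \leq 2$. Suppose that $n \geq 3$, let $\iota$ be the nondegenerate $n$-simplex of $\Delta[n]$, and let $\tau \in N_nT(A)$. Then $\tau$ vanishes on all simplices except possibly $\iota$ and $d_0\iota$, so $\tau_k=0$ unless $k$ is $n-1$ or $n$.

If $n$ is even, the twisting equation gives $\delta\tau_{n-1}=0$. Evaluating on $\iota$, we obtain $\tau_{n-1}(d_0\iota)=0$, and hence $\tau=0$.

If $n$ is odd, then $\tau$ is supported on $\iota$, and so $d_0\tau=0$. Conversely, any cochain $\tau_n$ supported on $\iota$ is a twisting cochain, because $\delta\tau_n$ and $\tau_n\tau_n$ have degree greater than $n$. By \eqref{composite}, composing two such cochains adds their values on $\iota$.

In both cases $N_nT(A) \cong A_{n-1}$ and the differential is trivial, so Proposition \ref{criterion} applies.
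\end{proof}

Next we identify the homotopy type of $T(A)$, for which its group structure is not needed. Let
\[ E(A)_n=1+\bigoplus_{k>0}C^k(\Delta[n];A_k). \]
Since cochains of positive degree on $\Delta[n]$ are nilpotent, $E(A)$ is a simplicial group under the cup product. Let $U(A) \subseteq E(A)$ be the simplicial subgroup of cocycles. As a simplicial set, $U(A)$ is the product $\prod_{k>0}K(A_k,k)$. For any connected $Y$, the group of homotopy classes of maps, pointed or not, is therefore
\begin{equation} \label{units}
[Y,U(A)]=1+\prod_{k>0}H^k(Y;A_k),
\end{equation}
with multiplication given by the cup product.

\begin{prop} \label{deloop}
The simplicial set $T(A)$ is equivalent to $BU(A)$.
\end{prop}

\begin{proof}
Every normalized cochain on $\partial\Delta[n]$ extends over $\Delta[n]$, so $E(A)$ is a contractible Kan complex. The subgroup $U(A)$ acts freely on it by left multiplication. Thus, it suffices to identify the orbit space with $T(A)$.

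For $u \in E(A)_n$, define $q(u)=u^{-1}\delta u$. All components of $u$ have even degree, so $\delta(u^{-1})=-u^{-1}(\delta u)u^{-1}$, and hence $\delta q(u)=-q(u)q(u)$. We obtain a simplicial map $q \colon E(A) \rightarrow T(A)$. The identity
\[ \delta(vu^{-1})=v\,(q(v)-q(u))\,u^{-1} \]
shows that $q(u)=q(v)$ if and only if $u$ and $v$ lie in the same orbit.

It remains to show that $q$ is surjective. Given a twisting cochain $\tau$ on $\Delta[n]$, we solve the equation $\delta u=u\tau$ by induction on the grading of $A$, starting from $u=1$. Suppose that the error $e=\delta u-u\tau$ takes values in $\bigoplus_{j \geq k}A_j$, where $k>0$. We compute
\[ \delta e=-(\delta u)\tau-u\,\delta\tau=-(e+u\tau)\tau+u\tau\tau=-e\tau, \]
which takes values in $\bigoplus_{j>k}A_j$. Hence the component of $e$ in $C^{k+1}(\Delta[n];A_k)$ is a cocycle, and so it has the form $\delta w$ with $w \in C^k(\Delta[n];A_k)$. Replacing $u$ by $u-w$ gives an error with values in $\bigoplus_{j>k}A_j$. Once $k \geq n$, the error is zero.
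\end{proof}

We can now prove our main result.

\begin{theorem} \label{main}
Let $p$ be a prime, and let $R$ be a commutative ring with $pR \neq R$. Let $A$ be either $R[t]$ or $R[t]/(t^{p+1})$, where $t$ has degree $2i>0$. Then the $p$-localization of the minimal simplicial group $T(A)$ is not a generalized Eilenberg--Mac Lane space.
\end{theorem}

\begin{proof}
By Proposition \ref{minimal}, the map $T(A) \rightarrow T(A \otimes \Zp)$ is a $p$-localization. Since localizing does not change $R/pR$, we can assume that $R$ is a $\Zp$-algebra, so that $T(A)$ is $p$-local.

Let $Y=B\Z/p$, and consider the group $[\Sigma Y,T(A)]$ of pointed homotopy classes, with multiplication given by the suspension coordinate. If $T(A)$ were a generalized Eilenberg--Mac Lane space, this group would be a product of reduced cohomology groups of $Y$. All such groups are annihilated by $p$.

On the other hand, by Proposition \ref{deloop} this group is isomorphic to the group $[Y,U(A)]$ of \eqref{units}. Choose a generator $z$ of $H^2(Y;\Z)$, and let $x$ be the image of $z^i$ in $H^{2i}(Y;R)$. Then $px=0$, whereas $x^p$ generates the nonzero $R$-module $H^{2ip}(Y;R) \cong R/pR$. Therefore
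\[ (1+xt)^p=1+x^pt^p \neq 1, \]
and the group is not annihilated by $p$.
\end{proof}

\begin{cor} \label{examples}
Let $t$ have degree $2i>0$.
\begin{enumerate}
\item For each prime $p$, the minimal simplicial group $T(\F_p[t]/(t^{p+1}))$ is a finite $p$-group in each degree. Its only nonzero homotopy groups are copies of $\Z/p$ in the $p$ degrees $2i+1, 4i+1, \ldots, 2pi+1$, and it is not a generalized Eilenberg--Mac Lane space.

\item The minimal simplicial group $T(\Z[t])$ has finitely generated torsion-free homotopy groups, and there is no prime at which its localization is a generalized Eilenberg--Mac Lane space.
\end{enumerate}
\end{cor}

\begin{proof}
The homotopy groups are given by Proposition \ref{minimal}, and the finiteness statement follows from Lemma \ref{central}. The rest is Theorem \ref{main}.
\end{proof}

Although we do not need to do so, we can name the $k$-invariant which is responsible. In the first example, the last twisting equation asks that the $p$-fold symmetric Massey product of $\tau_{2i+1}$ be a coboundary, and Kraines showed that this Massey product is given, up to sign, by the operation $\beta P^i$ \cite{kraines}.

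\section{Rational minimal simplicial groups}

A connected rational loop space is always a generalized Eilenberg--Mac Lane space, so over $\Q$ the interesting question concerns classifying spaces. We answer it by translating to Lie algebras.

Let $G$ be a connected minimal simplicial group whose homotopy groups are rational vector spaces. By Lemma \ref{central}, each $G_n$ is a finite iterated central extension of rational vector spaces, and hence it is nilpotent and uniquely divisible. Theorem \ref{lazard} then gives a simplicial Lie algebra $\log G$ with the same underlying pointed simplicial set as $G$. In particular, $N(\log G)$ has zero differential.

\begin{lemma} \label{model}
For $G$ as above, there is a quasi-isomorphism of differential graded Lie algebras $\lambda(\Wbar G) \rightarrow N(\log G)$.
\end{lemma}

\begin{proof}
Since $G_0=1$, the simplicial set $K=\Wbar G$ has a single simplex in dimensions 0 and 1. The counit $\Kan K \rightarrow G$ is a weak equivalence. Because each $G_n$ is nilpotent and uniquely divisible, the counit factors naturally as
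\[ \Kan K \rightarrow \widehat{\Kan K} \rightarrow G, \]
and the second map becomes a homomorphism of simplicial Lie algebras upon taking logarithms. The homotopy groups of $\Kan K$ are already rational, so the first map is a weak equivalence by Theorem \ref{quillen}. Hence so is the second, and we apply $N$ to it.
\end{proof}

For the converse, we need to realize a given graded Lie algebra as a Moore complex exactly, rather than up to quasi-isomorphism. We do so using differential forms with constant coefficients.

\begin{lemma} \label{forms}
Let $\g$ be a graded Lie algebra over $\Q$ concentrated in positive degrees. There is a simplicial Lie algebra $L$, nilpotent in each degree, such that $NL$ is isomorphic to $\g$ with the zero differential.
\end{lemma}

\begin{proof}
Let $\Lambda_n^*$ be the exterior algebra over $\Q$ on $dt_0, \ldots, dt_n$, subject to the relation $\sum dt_j=0$. We regard it as an algebra of forms on the geometric simplex $\Delta^n$. The simplicial operators are induced by affine maps, so these algebras form a simplicial graded algebra. Define
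\[ L_n=\bigoplus_{k=1}^n \Lambda^k_n \otimes \g_k, \qquad [\omega \otimes x,\eta \otimes y]=(\omega \wedge \eta) \otimes [x,y]. \]
The signs arising from graded commutativity in $\Lambda^*_n$ cancel those in the antisymmetry and Jacobi identities of $\g$. Thus $L_n$ is an ordinary Lie algebra, nilpotent of class at most $n$.

A constant $k$-form on $\Delta^n$ is determined by its values on $k$-tuples of edges at the vertex 0. If $k<n$, every such tuple lies in the $j$th face for some $j \geq 1$, so a form vanishing on these faces is zero. On the other hand, an $n$-form vanishes on every face. Hence $N_nL=\Lambda^n_n \otimes \g_n$, and the differential of $NL$ is zero.

Let $\omega_n \in \Lambda^n_n$ be the form with integral 1. The $(a,b)$-shuffles index the simplices of the standard triangulation of $\Delta^a \times \Delta^b$, and the sign of a shuffle is the orientation of its simplex. By Fubini's theorem,
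\[ \sum_{(\mu,\nu)}\operatorname{sgn}(\mu,\nu)\,s_\nu\omega_a \wedge s_\mu\omega_b=\omega_{a+b}, \]
as both sides have integral 1. Comparing with \eqref{shuffle}, we see that the maps $x \mapsto \omega_n \otimes x$ define an isomorphism of graded Lie algebras $\g \rightarrow NL$.
\end{proof}

\begin{theorem} \label{rational}
A simply connected rational space $X$ is equivalent to the classifying space of a minimal simplicial group if and only if it is coformal.
\end{theorem}

\begin{proof}
If $X \simeq \Wbar G$ with $G$ minimal, then $G$ is connected with rational homotopy groups, and $X$ is coformal by Lemma \ref{model}.

Conversely, suppose that $\lambda X$ is quasi-isomorphic to $\g$ with the zero differential. Take $L$ as in Lemma \ref{forms}, and let $G$ be the simplicial group corresponding to $L$ under Theorem \ref{lazard}. It has the same underlying pointed simplicial set as $L$, so it is connected and minimal, and its homotopy groups are rational. By Lemma \ref{model}, $\lambda(\Wbar G)$ is quasi-isomorphic to $NL \cong \g$. Theorem \ref{quillen} now shows that the rational spaces $\Wbar G$ and $X$ are equivalent.
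\end{proof}

\section{Finite-dimensional complexes}

In this section, we show that finite-dimensional complexes give no examples beyond the rational ones. The main point is that a relation $px=0$ in the homotopy groups of a minimal simplicial group holds strictly. The map in the next proof is the classifying map of a homomorphism out of Carlsson's construction \cite{carlsson}, but it is just as easy to write it down directly.

\begin{lemma} \label{extend}
Let $G$ be a connected minimal simplicial group, and let $x \in \pi_mG$, where $m \geq 1$, satisfy $px=0$. Then $x \colon S^m \rightarrow G$ extends, up to homotopy, along the inclusion of the bottom cell $S^m \rightarrow \Sigma^{m-1}B\Z/p$.
\end{lemma}

\begin{proof}
By minimality, $x$ is an $m$-simplex with trivial faces such that $x^p=1$ in $G_m$. It defines a pointed map $\bar x$ from $S^m=\Delta[m]/\partial\Delta[m]$ to $G$, all of whose values have trivial $p$th power. Each $n$-simplex $s$ of $S^m$ thus determines a homomorphism $\Z/p \rightarrow G_n$ sending the generator to $\bar x(s)$, and this homomorphism is trivial when $s$ is the basepoint. Taking nerves, we get maps
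\[ (S^m)_n \wedge B\Z/p \rightarrow B(G_n) \]
which are natural in $[n]$. Their realization is a map $S^m \wedge B\Z/p \rightarrow BG$. Its restriction to $S^m \wedge S^1$ is the composite of $\Sigma\bar x$ with the canonical map $\Sigma G \rightarrow BG$, which is adjoint to the equivalence $G \simeq \Omega BG$. Hence the adjoint map $\Sigma^{m-1}B\Z/p \rightarrow \Omega BG$ restricts to $\pm x$ on the bottom cell. Replacing $x$ by $-x$ if necessary completes the proof.
\end{proof}

Let $\Omega^k_0X$ denote the basepoint component of $\Omega^kX$. The middle step of the following proof is adapted from McGibbon and Neisendorfer \cite{mn}.

\begin{prop} \label{isrational}
Let $X$ be a simply connected finite-dimensional CW complex. If $\Omega^k_0X$ is equivalent, as a space, to a minimal simplicial group for some $k \geq 0$, then $X$ is rational.
\end{prop}

\begin{proof}
Let $p$ be any prime. By Theorem \ref{miller}, every pointed map $\Sigma^aB\Z/p \rightarrow \Omega^b_0X$ is null-homotopic, for all $a,b \geq 0$. The same is then true of pointed maps from $B\Z/p$ to the universal cover of $\Omega^b_0X$. In particular, Lemma \ref{extend} shows that $\pi_nX$ is torsion-free for all $n>k$.

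For $n \geq 2$, let $Y_n$ be the universal cover of $\Omega_0^{n-2}X$, and let $\kappa \in H^2(Y_n;\pi_nX)$ be its fundamental class. Suppose first that $n>k$ and $n \geq 3$, so that $Y_n$ is a loop space with torsion-free homotopy groups. We claim that any $x \in \pi_nX=\pi_2Y_n$ extends to a map $\CP^\infty \rightarrow Y_n$. The obstruction to extending from $\CP^{j-1}$ to $\CP^j$ is an element of $\pi_{2j-1}Y_n$ which factors through $\CP^{j-1}$, so its Hurewicz image is zero. The rational Hurewicz map of a connected loop space is injective \cite[Appendix]{mm}, so the obstruction is a torsion element and therefore vanishes, proving the claim. Now the composite
\[ B\Z/p \rightarrow \CP^\infty \rightarrow Y_n \]
pulls $\kappa$ back to the class of $x$ in $H^2(B\Z/p;\pi_nX) \cong \pi_nX/p$. Since the composite is null-homotopic, $x$ is divisible by $p$. As $p$ was arbitrary, $\pi_nX$ is a rational vector space for all sufficiently large $n$.

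We finish by downward induction. Suppose that $n \geq 2$ and that $\pi_jX$ is rational for all $j>n$. The reduced cohomology of $B\Z/p$ with coefficients in a rational vector space is zero, so there is no obstruction to lifting maps from $B\Z/p$ along either of the Postnikov sections of simple spaces
\[ \Omega_0^{n-1}X \rightarrow K(\pi_nX,1), \qquad Y_n \rightarrow K(\pi_nX,2). \]
All of the lifts are null-homotopic, so $\Hom(\Z/p,\pi_nX)=0$ and $\pi_nX/p=0$ for every $p$. Hence $\pi_nX$ is rational.
\end{proof}

\begin{theorem} \label{finitedim}
A simply connected finite-dimensional CW complex is equivalent to the classifying space of a minimal simplicial group if and only if it is rational and coformal.
\end{theorem}

\begin{proof}
If $X \simeq BG$ with $G$ minimal, then $\Omega X \simeq G$, so $X$ is rational by Proposition \ref{isrational}. Both implications now follow from Theorem \ref{rational}.
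\end{proof}

\begin{cor} \label{finite}
Let $X$ be a connected finite CW complex.
\begin{enumerate}
\item If $X$ is simply connected and not contractible, then none of the spaces $\Omega^k_0X$ is equivalent to a minimal simplicial group.

\item The space $X$ is equivalent to a minimal simplicial group if and only if it is equivalent to a torus $(S^1)^r$ for some $r \geq 0$.
\end{enumerate}
\end{cor}

\begin{proof}
The homotopy groups of a simple finite complex are finitely generated, and a finitely generated abelian group which is rational must be zero. Thus (1) follows from Proposition \ref{isrational}.

For (2), suppose that $X$ is equivalent to a minimal simplicial group $G$, so that $X$ is simple. Its universal cover is finite-dimensional, and by Lemma \ref{central} it is equivalent to the minimal simplicial group $F^2G$. It is therefore rational, and hence contractible. So $X$ is a finite-dimensional $K(\pi,1)$ with $\pi$ finitely generated and abelian, which forces $\pi \cong \Z^r$. Conversely, $K(\Z^r,1)$ is a minimal simplicial group.
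\end{proof}

\section{Composition of twisting cochains} \label{groupproof}

It remains to prove Proposition \ref{group}. We first show that the formula \eqref{composite} defines a group structure when the twisting equation is ignored, and then that the solutions of this equation form a subgroup.

Let $D(S)$ be the set of functions $f$ which assign to each $k$-simplex of $S$, for $k \geq 1$, an element of $A_{k-1}$, and which take the value 1 on all 1-simplices and the value 0 on all degenerate simplices of dimension at least 2. Since $A$ is concentrated in even degrees, such a function vanishes on simplices of even dimension. Thus the elements of $D(S)$ correspond to arbitrary sequences $\tau=(\tau_3,\tau_5,\ldots)$ with $\tau_k \in C^k(S;A_{k-1})$.

\begin{lemma} \label{biggroup}
The set $D(S)$ is a group under composition, naturally in $S$. Its identity element corresponds to $\tau=0$.
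\end{lemma}

\begin{proof}
Let $f,g \in D(S)$. If $J$ is a subdivision of $[k]$ into $l$ intervals, then $g(\sigma_J) \in A_{l-1}$ and $f(\sigma;J) \in A_{k-l}$, so $(g \circ f)(\sigma) \in A_{k-1}$. When $k=1$ this value is 1. Suppose that $k \geq 2$ and $\sigma=s_j\rho$, so that every face of $\sigma$ containing both $j$ and $j+1$ is degenerate. If $J$ contains $j$ and $j+1$, then $\sigma_J$ is degenerate of dimension at least 2, and $g(\sigma_J)=0$. Otherwise, $j$ and $j+1$ lie in a common interval of $J$ of length at least 2, and $f(\sigma;J)=0$. Hence $g \circ f \in D(S)$. Naturality is clear from the formula.

Let $e$ be the function corresponding to $\tau=0$. Only the subdivision $\{0,k\}$ contributes to $e \circ f$, and only the subdivision $[k]$ contributes to $f \circ e$, so $e$ is an identity element. Since $A$ is commutative, both $(h \circ g) \circ f$ and $h \circ (g \circ f)$ take $\sigma$ to
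\[ \sum_{J \subseteq K}h(\sigma_J)\left(\prod_{r=1}^l g(\sigma_{K \cap [j_{r-1},j_r]})\right)f(\sigma;K), \]
where the sum is over nested pairs of subdivisions and $J=\{j_0< \cdots <j_l\}$.

Finally, given $f$, define $g$ by induction on dimension, setting $g=1$ on 1-simplices and
\[ g(\sigma)=-\sum_{J \neq [k]}g(\sigma_J)\,f(\sigma;J) \]
in dimensions $k \geq 2$. By induction, the argument of the first paragraph shows that $g \in D(S)$, and $g \circ f=e$ by construction. A monoid in which every element has a left inverse is a group.
\end{proof}

For $f \in D(S)$ and a simplex $\sigma$ of dimension $k \geq 1$, define
\[ \Phi'f(\sigma)=\sum_{u=1}^{k-1}(-1)^uf(d_u\sigma), \qquad \Phi''f(\sigma)=\sum_{u=1}^{k-1}f(\sigma_{[0,u]})\,f(\sigma_{[u,k]}), \]
and let $\Phi f=\Phi'f+\Phi''f$. If $k$ is odd, then every term is zero, and if $k=2$, then $\Phi f(\sigma)=-1+1=0$. If $k \geq 4$ is even, then the terms $u=1$ and $u=k-1$ of $\Phi''f(\sigma)$ are $f(d_0\sigma)$ and $f(d_k\sigma)$, so that
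\[ \Phi f(\sigma)=(\delta\tau+\tau\tau)(\sigma). \]
Therefore $f$ corresponds to a twisting cochain if and only if $\Phi f=0$.

\begin{lemma} \label{identity}
Let $f,g \in D(S)$, and suppose that $\Phi f=0$. Then
\[ \Phi(g \circ f)(\sigma)=\sum_J \Phi g(\sigma_J)\,f(\sigma;J). \]
\end{lemma}

\begin{proof}
A pair of subdivisions of $[0,u]$ and $[u,k]$ is the same as a subdivision of $[k]$ which contains $u$. Hence
\begin{equation} \label{quadratic}
\Phi''(g \circ f)(\sigma)=\sum_J\Phi''g(\sigma_J)\,f(\sigma;J),
\end{equation}
and it suffices to prove the same formula for $\Phi'$.

For a subdivision $J=\{j_0< \cdots <j_l\}$ and $1 \leq r \leq l$, write
\[ \sigma^r=\sigma_{[j_{r-1},j_r]}, \qquad c(J,r)=g(\sigma_J)\prod_{s \neq r}f(\sigma^s). \]
For $0<u<k$, the subdivisions of the face $d_u\sigma$ correspond to the subdivisions $J$ of $[k]$ which do not contain $u$. Grouping terms according to the index $r$ for which $j_{r-1}<u<j_r$, we obtain
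\[ \Phi'(g \circ f)(\sigma)=\sum_J\sum_{r=1}^l(-1)^{j_{r-1}}c(J,r)\,\Phi'f(\sigma^r). \]
If $c(J,r) \neq 0$, then $\sigma^1, \ldots, \sigma^{r-1}$ all have odd dimension, and so $j_{r-1}$ has the same parity as $r-1$. Using the hypothesis that $\Phi'f=-\Phi''f$, we can thus rewrite this equation as
\begin{equation} \label{linear}
\Phi'(g \circ f)(\sigma)=\sum_J\sum_{r=1}^l(-1)^rc(J,r)\,\Phi''f(\sigma^r).
\end{equation}
After expanding $\Phi''f(\sigma^r)$, the terms on the right-hand side are indexed by a subdivision $J$ and a vertex $u$ with $j_{r-1}<u<j_r$. Let $K=J \cup \{u\}$. Then $u$ is the vertex numbered $r$ in $K$, so $\sigma_J=d_r(\sigma_K)$, and the corresponding term is
\[ (-1)^rg(d_r\sigma_K)\,f(\sigma;K). \]
Each pair consisting of a subdivision $K$ and an inner vertex of $K$ arises exactly once. Hence the right-hand side of \eqref{linear} is $\sum_K\Phi'g(\sigma_K)f(\sigma;K)$, and adding \eqref{quadratic} gives the result.
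\end{proof}

\begin{proof}[Proof of Proposition \ref{group}]
By Lemma \ref{biggroup}, we need only show that the functions $f$ with $\Phi f=0$ form a subgroup of $D(S)$. This set contains the identity element $e$, and it is closed under composition by Lemma \ref{identity}. Suppose that $\Phi f=0$, and let $g$ be the inverse of $f$ in $D(S)$. Then Lemma \ref{identity} gives
\[ 0=\Phi e(\sigma)=\Phi g(\sigma)+\sum_{J \neq [k]}\Phi g(\sigma_J)\,f(\sigma;J), \]
from which it follows that $\Phi g=0$, by induction on the dimension of $\sigma$.
\end{proof}

\end{document}
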